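\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\def\calc{{\mathcal C}}
\def\calf{{\mathcal F}}
\def\calj{{\mathcal J}}
\def\calx{{\mathcal X}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Global Stability, State Space Collapse and Product-form Limits for Multiclass Queueing Networks in Heavy Traffic}
\author{Claude}
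\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach to every multiclass queueing network a number $\tau$ that depends only on the mean service times and the routing matrix. One linear program decides whether $\tau<1$. For any number of stations, this number governs global stability in heavy traffic. If $\tau<1$, every non-idling policy is stable. If $\tau>1$, some non-idling fluid solution diverges, provided that each station has a class that exits after service, or that there are two stations. We then prove that $\tau<1$ forces state space collapse under every static buffer priority policy and every queue-ratio policy. For these networks, apart from the borderline $\tau=1$, global stability therefore implies the structural hypotheses of heavy traffic theory. In multi-scale heavy traffic we obtain a product-form limit for all such policies, with no assumption on stationary moments or reflection matrices. The workload of the busiest station has the same exponential limit under every non-idling policy, and an explicit priority policy is asymptotically optimal.
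\end{abstract}

\begin{quotation}
\noindent{\bf Keywords}: multiclass queueing networks, global stability, state space collapse, product-form stationary distribution, heavy traffic

\medskip
\noindent{\bf Mathematics Subject Classification}: 60K25, 90B15, 60F17
\end{quotation}

\section{Introduction}\label{sec:intro}

Heavy traffic theorems for multiclass queueing networks (MCNs) are conditional statements. The product-form theorem of Dai and Huo~\cite{DH} for static buffer priority (SBP) policies is typical. It assumes that the network is stable, that a reflection matrix is a $\mathcal P$-matrix, and that the high-priority queue lengths have uniformly bounded moments. The last hypothesis is a form of state space collapse (SSC). Dai and Huo argue that stability makes it plausible, and they leave open whether it holds in general. This paper derives all three hypotheses, for all SBP policies at once, from one condition on the primitives. It also shows that this condition is essentially the criterion for global stability, that is, stability under all non-idling policies, in heavy traffic.

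We illustrate the results with the running example of~\cite{DH}. Jobs arrive at rate one and pass through classes $1,\dots,5$ in this order. Station 1 serves classes $1,3,5$, and station 2 serves classes $2,4$. There are twelve SBP policies. The mean service times of the $r$th network converge, as $r\downarrow0$, to limits with $m_1+m_3+m_5=m_2+m_4=1$. The loads are below one and satisfy $(1-\rho_2^{(r)})/(1-\rho_1^{(r)})\to0$.

\begin{proposition}\label{prop:example}
Suppose that $m_2+m_5<1$, and that the inter-arrival and service times have a finite moment of some order greater than two. Consider the networks in steady state.
\begin{enumerate}[(a)]
\item Under each of the twelve SBP policies, the high-priority queue lengths have uniformly bounded means. The two lowest-priority queue lengths, multiplied by $1-\rho_1^{(r)}$ and $1-\rho_2^{(r)}$ respectively, converge to independent exponential variables.
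\item Under every non-idling policy, the total workload for station 2, multiplied by $1-\rho_2^{(r)}$, converges to one and the same exponential law.
\end{enumerate}
\end{proposition}

The inequality $m_2+m_5<1$ is the virtual station condition of Dai and Vande Vate~\cite{DVV}. It was derived as a condition for global stability. The proposition says that it also settles the heavy traffic behavior.

In a general network the role of this inequality is played by the \emph{hidden workload index} $\tau$. A station can idle although much work is on its way to it, because that work is waiting at other stations. The index measures how much work can be hidden from each station in this way, relative to the workloads of the others. When $\tau>1$, a bad policy can starve the stations in turn and multiply all workloads by a fixed factor in each round. When $\tau<1$, there is a workload vector at which no station can be empty. The key step of the paper turns this fact into SSC. We remove low-priority jobs from the state, or add fictitious work to it, until its workload is a multiple of that special vector. Every station then keeps a reserve proportional to the multiple. Removing part of the reserves shows that the distance from the collapsed states shrinks geometrically.

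Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the general theorems, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:proof} contains the proofs.

\subsection{Literature Review}

Loads below one do not guarantee stability~\cite{LK,RS}. Dai~\cite{Dai95} showed that stability of the fluid model is sufficient. Global stability of two-station fluid networks was characterized in~\cite{BGT,DVV}. For more stations there are sufficient conditions based on piecewise linear Lyapunov functions~\cite{DW,DM}, but the three-station example of~\cite{DHV} shows that these are not sharp in general. Zhao, Gurvich and Hasenbein~\cite{ZGH} obtain a framework for networks of any size by restricting attention to queue-ratio policies. Our sufficient condition for stability comes from a Lyapunov function of the familiar type, a maximum of weighted workloads. To our knowledge, the matching necessary condition for three or more stations is new.

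Bramson~\cite{Bra98} and Williams~\cite{Wil98} reduced conventional heavy traffic limits to SSC for the critical fluid model, together with a condition on the reflection matrix; see also~\cite{BD}. Steady-state results rest on versions of the same hypotheses~\cite{Gur,BDM}. Sufficient conditions for SSC under a given priority policy are in~\cite{CZ,CY,CDZ}, and they cover first-buffer-first-served and last-buffer-first-served re-entrant lines. In~\cite{ZGH}, SSC for all queue-ratio policies is a separate condition that is tested on the way to proving stability. We prove an implication in the opposite direction, from global stability to SSC.

Multi-scale heavy traffic was introduced in~\cite{DGX} and extended to SBP policies in~\cite{DH}. The form of the limit and the formula for its means are due to these papers. The moment bound needed there is listed in~\cite{GCDG} as open for general $\mathcal P$-matrices. We prove the bounds we need directly, and our proofs use no result of~\cite{DH}. That independence arises from separated time scales was explained for single-class networks in~\cite{CDG}, and we use the same mechanism. The matrix structure in Lemma~\ref{lem:matrix} is a version of the hidden $\mathcal M$-matrices of linear complementarity theory~\cite{Man,PC}.

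\section{Multiclass Queueing Networks}\label{sec:model}

There are $J$ single-server stations, forming the set $\calj$, and $K$ job classes. Class $k$ is served at station $s(k)$, and $\calc(j)\neq\emptyset$ is the set of classes at station $j$. Class $k$ has inter-arrival times $T_{e,k}(i)/\alpha_k$, if $\alpha_k>0$, and service times $m_kT_{s,k}(i)$. After service, a class $k$ job joins class $l$ with probability $P_{kl}$, and otherwise leaves. All these sequences are i.i.d.\ and mutually independent. The variables $T_{e,k}$ and $T_{s,k}$ are positive, with mean one and variances $c_{e,k}^2$ and $c_{s,k}^2$. We assume that $I-P$ is invertible and that $\lambda=(I-P^\top)^{-1}\alpha>0$. We call $k$ an \emph{exit class} if $P_{kl}=0$ for all $l$.

We write $M=\diag(m)$, $e$ for a vector of ones, $e_j$ for a unit vector, and $|\cdot|$ for the $\ell^1$ norm. Vector inequalities are componentwise. The number of jobs at station $j$ in state $z$ is $q_j(z)=\sum_{k\in\calc(j)}z_k$.

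\paragraph*{Workload Matrix.}
Let $N_{jk}$ be the expected total service that a class $k$ job still needs from station $j$:
\[
N_{jk}=\sum_{l\in\calc(j)}m_l\,\big[(I-P^\top)^{-1}\big]_{lk}.
\]
The columns of the nonnegative $J\times K$ matrix $N$ satisfy
\begin{equation}\label{eq:column}
N_k=m_ke_{s(k)}+\sum_l P_{kl}N_l .
\end{equation}
The workload vector of state $z$ is $Nz$. The load vector is $\rho=N\alpha$, and $\eps=e-\rho$.

\paragraph*{Service Policies.}
All policies are non-anticipating and non-idling, and within each class they serve only the oldest job. A \emph{lifting matrix} is a nonnegative $K\times J$ matrix $\Delta$ whose columns sum to one and with $\Delta_{kj}=0$ for $j\neq s(k)$. Write $\Delta_k=\Delta_{k,s(k)}$. A \emph{$\Delta$-policy} serves class $k$ only when
\begin{equation}\label{eq:policy}
z_k\ge\Delta_k\,q_{s(k)}(z).
\end{equation}
Every preemptive-resume SBP policy is a $\Delta$-policy, with $\Delta_k=1$ for the lowest-priority class of each station. Preemptive queue-ratio policies and longest-queue-first are $\Delta$-policies too.

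\paragraph*{Trajectories and the Fluid Model.}
Let $B_k(t)$ be the time devoted to class $k$ in $[0,t]$, and let $Y_j(t)=t-\sum_{k\in\calc(j)}B_k(t)$ be the idle time of station $j$. The queue length process satisfies
\begin{equation}\label{eq:dyn}
z(t)=z(0)+\alpha t-(I-P^\top)M^{-1}B(t)+\xi(t),
\end{equation}
where $\xi$ collects the centered arrival, service and routing processes. Multiplying by $N$ gives
\begin{equation}\label{eq:work}
Nz(t)=Nz(0)-\eps t+Y(t)+N\xi(t).
\end{equation}

A \emph{trajectory} is any solution $(z,B,\xi)$ of \eqref{eq:dyn} with the following properties: $z\ge0$ is right-continuous with left limits; $B$ and $Y$ are nondecreasing and start at zero; and the measure $dY_j$ is carried by the times when $q_j(z(t))=0$. It is a \emph{$\Delta$-trajectory} if, in addition, $dB_k$ is carried by the times when \eqref{eq:policy} holds. Its \emph{noise level} on $[0,t]$ is $\sup_{u\le t}|\xi(u)|$. A \emph{fluid solution} is a trajectory with $\xi=0$.

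As in~\cite{DVV}, a network is \emph{globally stable} if there is a $t_0$ such that every fluid solution with $|z(0)|\le1$ vanishes from time $t_0$ on.

\paragraph*{Steady State.}
A network is \emph{in steady state} if two conditions hold. The joint process of queue lengths, residual inter-arrival and service times, and service rates is stationary. The inter-arrival times, service times and routing decisions not yet drawn at time zero are independent of the state at that time. We write $Z$ for the stationary queue length vector. If the inter-arrival times are unbounded and spread out, a globally stable network has a unique steady state under every SBP policy and under first-in-first-out~\cite[Theorem 4.2]{Dai95}.

\section{Heavy Traffic Assumption and the Main Results}\label{sec:main}

We consider networks indexed by $r\downarrow0$ in which only the mean service times depend on $r$. We omit the superscript $(r)$ when no confusion can arise.

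\begin{assumption}[Heavy traffic]\label{as:ht}
The means satisfy $m^{(r)}\to m>0$. Moreover, $\eps^{(r)}>0$ and $\eps^{(r)}\to0$.
\end{assumption}

The network with means $m$ has $\rho=e$ and is called the \emph{critical network}. Statements about steady state also use the following assumption.

\begin{assumption}[Moments]\label{as:mom}
For some $p>1$, all $T_{e,k}$ and $T_{s,k}$ have finite moments of order $p+1$.
\end{assumption}

For $w\in\R_+^J$, using the matrix $N$ of the critical network, define
\begin{equation}\label{eq:F}
F_j(w)=\max\big\{(Nz)_j:\ z\ge0,\ q_j(z)=0,\ (Nz)_i\le w_i\text{ for all }i\ne j\big\}.
\end{equation}
This is the largest workload that can be hidden from an empty station $j$ when the other workloads are at most $w$. The \emph{hidden workload index} is
\begin{equation}\label{eq:tau}
\tau=\max\{\theta\ge0:\ F(w)\ge\theta w\text{ for some }w\ge0,\ w\neq0\}.
\end{equation}
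Thus $\tau<1$ if and only if the following linear system in $w,z^1,\dots,z^J\ge0$ is infeasible:
\[
|w|=1,\qquad q_j(z^j)=0,\qquad (Nz^j)_j\ge w_j,\qquad (Nz^j)_i\le w_i\quad(i\ne j).
\]
Assumption~\ref{as:ht} is in force in all the results below.

\begin{theorem}[Global stability]\label{thm:gs}
\begin{enumerate}[(a)]
\item If $\tau<1$, the $r$th network is globally stable for all small $r$. So is the network with means $m$ and any arrival rates for which $\rho<e$.
\item Suppose that $\tau>1$, and that either every station has an exit class or $J=2$. Then, for all small $r$, the $r$th network has a fluid solution with $|z(t)|\to\infty$.
\end{enumerate}
\end{theorem}

Adding an exit class to a station does not change $F$. So in any network with $\tau>1$, global stability in heavy traffic fails once each station also receives local traffic, however light.

\begin{theorem}[State space collapse]\label{thm:ssc}
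Suppose that $\tau<1$, and let $\Delta$ be any lifting matrix. There is a constant $C$ such that the following hold.
\begin{enumerate}[(a)]
\item $N\Delta$, and hence the reflection matrix $(N\Delta)^{-1}$, is a $\mathcal P$-matrix.
\item Every fluid solution of the critical network that is a $\Delta$-trajectory is constant, and satisfies $z=\Delta q(z)$, from time $C|z(0)-\Delta q(z(0))|$ on.
\item Under Assumption~\ref{as:mom}, for all small $r$, every $\Delta$-policy in steady state, all $j\in\calj$ and all $x>0$,
\begin{equation}\label{eq:tails}
\Prob\big(|Z-\Delta q(Z)|>x\big)\le Cx^{-p},\qquad
\Prob\big(\eps_j\,q_j(Z)>x\big)\le Cx^{-p}.
\end{equation}
\end{enumerate}
\end{theorem}

No relation among the $\eps_j$ is required in part (c). Parts (a) and (b) supply the two structural hypotheses of the conventional heavy traffic limit theorems in~\cite{Bra98,Wil98,BD}. For an SBP policy, the first bound in \eqref{eq:tails} controls all moments of order less than $p$ of the high-priority queue lengths. The moment assumption of~\cite{DH} is $p>J$, and under it we obtain exactly the high-priority bound assumed there.

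\begin{theorem}[Product form]\label{thm:pf}
Suppose that $\tau<1$, that Assumption~\ref{as:mom} holds, and that $\eps_{j+1}/\eps_j\to0$ for $j<J$. Under any $\Delta$-policy in steady state,
\[
\big(\eps_{s(k)}Z_k\big)_{k\le K}\Rightarrow\big(\Delta_kE_{s(k)}\big)_{k\le K}.
\]
Here $E_1,\dots,E_J$ are independent, and $E_j$ is exponential with the mean $d_j$ given in \eqref{eq:dj}. Moments of order less than $p$ converge as well.
\end{theorem}

An exponential variable with mean zero is understood to be zero. The next theorem puts no restriction on the policy. In particular it covers first-in-first-out.

\begin{theorem}[Policy-independent limit]\label{thm:all}
Suppose that $\tau<1$, that Assumption~\ref{as:mom} holds, and that $\eps_J/\eps_j\to0$ for $j<J$. Under any non-idling policies in steady state, $\eps_J(NZ)_J$ converges in distribution to an exponential variable with mean $\frac12(N\Gamma N^\top)_{JJ}$, and its mean converges to this value.
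\end{theorem}

Combining these theorems gives the implication announced in the introduction.

\begin{corollary}\label{cor:gs}
Suppose that every station has an exit class or that $J=2$, and that $\tau\ne1$. If the $r$th network is globally stable along some sequence $r\to0$, then $\tau<1$. Hence Theorems~\ref{thm:ssc}--\ref{thm:all} apply, and they apply to every SBP policy.
\end{corollary}

\subsection{Postponed Parameter Definition}

All quantities here refer to the critical network. The covariance matrix $\Gamma$ is given by
\[
u^\top\Gamma u=\sum_k\alpha_kc_{e,k}^2u_k^2+\sum_k\lambda_k\Big(\sum_lP_{kl}u_l^2-(Pu)_k^2+c_{s,k}^2\big(u_k-(Pu)_k\big)^2\Big).
\]
For $j\in\calj$, let $v^j$ be the first row of the inverse of the principal submatrix of $N\Delta$ indexed by $\{j,\dots,J\}$. Extend it by zeros in the coordinates $i<j$, and regard it as a column vector. By Theorem~\ref{thm:ssc}(a), $v^j$ is well defined and $v^j_j>0$. We set
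\begin{equation}\label{eq:dj}
d_j=\frac{(v^j)^\top N\Gamma N^\top v^j}{2v^j_j}.
\end{equation}

\begin{remark}
For an SBP policy, $N\Delta$ is the low-priority block of the inverse of the matrix called $A$ in~\cite{DH}. By Jacobi's determinant identity, their block $A_H$ is therefore invertible. Their reflection matrix equals $(N\Delta)^{-1}$ up to a positive diagonal factor. Their vector $u^{(j)}$ is $N^\top v^j$, so \eqref{eq:dj} agrees with their formula.
\end{remark}

\section{Examples}\label{sec:examples}

\paragraph*{Two Stations.}
Here $F_1$ is a multiple of $w_2$ and $F_2$ is a multiple of $w_1$. Therefore
\begin{equation}\label{eq:two}
\tau^2=\max_{k\in\calc(2)}\frac{N_{1k}}{N_{2k}}\cdot\max_{l\in\calc(1)}\frac{N_{2l}}{N_{1l}} .
\end{equation}
For the five-class line of Section~\ref{sec:intro} this gives
\[
\tau^2=\max\Big\{m_3+m_5,\frac{m_5}{m_4}\Big\}\cdot\max\Big\{1,\frac{m_4}{m_3+m_5}\Big\}.
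\]
So $\tau<1$ if and only if $m_5<m_4$, that is, $m_2+m_5<1$. Proposition~\ref{prop:example} now follows from Theorems~\ref{thm:ssc}--\ref{thm:all}. The experiments in~\cite{DH} have $\tau^2=2/3$, so every policy compared there is covered.

\paragraph*{Any Number of Stations.}
Suppose that jobs never move to a lower-numbered station. Then $F_j(w)=0$ at the first index $j$ with $w_j>0$, so $\tau=0$.

Next consider a ring of $J\ge2$ stations. A job of type $j$ visits station $j$ with mean service time $a_j$, then station $j+1$ (mod $J$) with mean $b_j$, and then leaves. Here $F_{j+1}(w)=b_jw_j/a_j$, so $\tau^J=\prod_j b_j/a_j$. Every station has an exit class. Hence in heavy traffic the ring is globally stable if $\prod b_j<\prod a_j$, and it is not if $\prod b_j>\prod a_j$.

\paragraph*{Stability under One Policy Is Not Enough.}
The virtual station mechanism of~\cite{DVV} shows that the word ``globally'' cannot be dropped from Corollary~\ref{cor:gs}. Take three Poisson streams of rate one and exponential service times. One stream follows the route $1\to2\to3\to4$, and the other two feed exit classes $5$ and $6$. Station 1 has priority order $(4,1,5)$, and station 2 has $(2,3,6)$. Let $m_2=m_4=\frac12$, let all other means be $\frac14$, and put $m_k^{(r)}=m_k(1-r^{s(k)})$. Then $N\Delta$ is diagonal and $\tau=\sqrt2$.

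Classes $1$ to $4$ form a Lu--Kumar network with $m_2^{(r)}+m_4^{(r)}<1$, whose fluid model is stable~\cite{DW}. Once it has emptied, classes $5$ and $6$ drain. So every network in the family is stable under this policy.

Write $Z_H=(Z_1,\dots,Z_4)$. The set $\{Z_2Z_4=0\}$ is absorbing and contains the empty state. Hence in steady state
\[
\Prob(Z_H=0)\le1-\Prob(Z_2>0)-\Prob(Z_4>0)=1-m_2^{(r)}-m_4^{(r)}\to0 .
\]
From any state with $|Z_H|\le x$, the process $Z_H$ is at zero one time unit later with a probability that is bounded below uniformly in small $r$. So $\Prob(|Z_H|\le x)\to0$ for each $x$, and the high-priority queue lengths are not even tight.

\subsection{Static Policy Optimization}

Dai and Huo use their formula to rank SBP policies by cycle time. When $\tau<1$, the winner cannot be improved upon to first order by any dynamic non-idling policy. Let $n^*=\max_kN_{Jk}$ for the critical network. By \eqref{eq:column}, a class outside station $J$ has at most the average value of $N_{J\cdot}$ over its successors. So the maximum is attained at some $k^*\in\calc(J)$.

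\begin{corollary}\label{cor:opt}
Under the hypotheses of Theorem~\ref{thm:pf}, any non-idling policies in steady state satisfy
\[
\liminf_{r\to0}\ \eps_J\,\E|Z|\ \ge\ \frac{(N\Gamma N^\top)_{JJ}}{2n^*}.
\]
The right side is the limit of $\eps_J\E|Z|$ under every SBP policy that gives $k^*$ the lowest priority at station $J$.
\end{corollary}

\begin{proof}
The bound follows from Theorem~\ref{thm:all}, since $|Z|\ge(NZ)_J/\max_kN_{Jk}$. For the stated policies $v^J=e_J/n^*$, and Theorem~\ref{thm:pf} gives $\eps_J\E|Z|\to d_J=(N\Gamma N^\top)_{JJ}/(2n^*)$.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

We assume $\tau<1$ until Section~\ref{sec:unstable}. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the critical network, on $\Delta$ and on the primitive distributions, but not on $r$. Statements hold for all small $r$, and the deterministic ones also hold for the critical network.

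\subsection{A Hidden \texorpdfstring{$\mathcal M$}{M}-matrix}

We use the following standard fact~\cite[Chapter 6]{BP}. Suppose a square matrix has nonpositive off-diagonal entries, and that it or its transpose maps some positive vector to a positive vector. Then it is a nonsingular $\mathcal M$-matrix: its determinant is positive and its inverse is nonnegative.

Let $\calx$ be the set of $J\times J$ matrices whose $j$th column, for each $j$, is a convex combination of $e_j$ and the columns $N_k$, $k\in\calc(j)$.

\begin{lemma}\label{lem:matrix}
There are $w^0>0$, $\theta<1$ and $c_1>0$ with the following properties.
\begin{enumerate}[(a)]
\item There is a nonnegative matrix $A$ with $Aw^0\le\theta w^0$ and $N_{jk}\le(AN)_{jk}$ whenever $s(k)\ne j$.
\item Every $X\in\calx$ satisfies $\det X>0$, $\|X^{-1}\|\le C$ and $X^{-1}w^0\ge c_1e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the critical network. By linear programming duality,
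\[
F_j(w)=\min\{a^\top w:\ a\ge0,\ a_j=0,\ a^\top N_k\ge N_{jk}\text{ whenever }s(k)\ne j\}.
\]
So $F_j$ is a minimum of finitely many linear functions, and it is continuous.

For $\eta>0$, apply Brouwer's theorem on the simplex to $w\mapsto(F(w)+\eta e)/|F(w)+\eta e|$. This gives $w^\eta>0$ and $\theta_\eta$ with $F(w^\eta)+\eta e=\theta_\eta w^\eta$. Any limit point $(w,\theta')$ as $\eta\to0$ satisfies $F(w)=\theta'w$, so $\theta'\le\tau<1$. Hence $\theta_\eta<1$ for some $\eta$. Take $w^0=w^\eta$, and let the $j$th row of $A$ be a dual minimizer for $F_j(w^0)$. This proves (a) for the critical network. Each entry of $N^{(r)}$ is $1+o(1)$ times the corresponding entry of $N$. So a multiple $(1+o(1))A$ works for small $r$, with a slightly larger $\theta$.

The matrix $V=I-A$ is a nonsingular $\mathcal M$-matrix, because $Vw^0>0$. Let $X\in\calx$. By (a) and $A\ge0$, the off-diagonal entries of $VX$ are nonpositive. The row vector $e^\top V^{-1}$ is positive, and $(e^\top V^{-1})VX=e^\top X>0$. So $VX$ is a nonsingular $\mathcal M$-matrix too. It follows that $\det X>0$ and $X^{-1}w^0=(VX)^{-1}Vw^0>0$. The bounds in (b) hold for the critical network because $\calx$ is compact, and they persist for small $r$ by continuity.
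\end{proof}

\subsection{A Contracting Function}

Fix a lifting matrix $\Delta$ and a set of stations $\calf\subseteq\calj$. Define
\[
\ell_j(z)=\min\{z_k/\Delta_k:\ k\in\calc(j),\ \Delta_k>0\}\quad(j\in\calf),\qquad \ell_j(z)=0\quad(j\notin\calf),
\]
and let $d_\calf(z)=z-\Delta\ell(z)\ge0$. For an SBP policy, $d_\calf$ counts all jobs except the lowest-priority jobs at the stations in $\calf$. In general $d_\emptyset(z)=z$, and $|d_\calj(z)|$ is comparable to $|z-\Delta q(z)|$ up to constant factors.

Consider the map $H(\psi)=N\Delta\psi^+-\psi^-$ on $\R^J$. For any $\psi,\psi'$ we have $H(\psi)-H(\psi')=X(\psi-\psi')$ for some $X\in\calx$. So $H$ is injective and has a closed image. The image is also open, by invariance of domain. Thus $H$ has an inverse $\Psi$ on $\R^J$, and Lemma~\ref{lem:matrix}(b) gives
\begin{equation}\label{eq:Psi}
|\Psi(x)-\Psi(x')|\le C|x-x'|,\qquad \Psi(x-\Theta w^0)\le\Psi(x)-c_1\Theta e\quad(\Theta\ge0).
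\end{equation}
Define
\[
\Lambda_\calf(z)=\min\{\Theta\in\R:\ \Psi(Nz-\Theta w^0)\le\ell(z)\}.
\]
By \eqref{eq:Psi}, the admissible values of $\Theta$ form a closed half-line. Moreover,
\begin{equation}\label{eq:equiv}
c\,|d_\calf(z)|\le\Lambda_\calf(z)\le C\,|d_\calf(z)|.
\end{equation}
The upper bound follows from \eqref{eq:Psi} and $\Psi(N\Delta\ell)=\ell$. For the lower bound, let $\psi=\Psi(Nz-\Theta w^0)\le\ell(z)$. Then $\Theta w^0=N(z-\Delta\psi^+)+\psi^-\ge Nd_\calf(z)$, and every column of $N$ is nonzero.

Call a function $\Lambda\ge0$ \emph{contracting at rate $\eps_*\in(0,1]$} if there are constants $L\ge1$ and $\kappa,\eta\in(0,1)$, independent of $r$, with the following property. Let $\Theta>0$ and $t_1=L\Theta/\eps_*$. If a trajectory has $\Lambda(z(0))\le\Theta$ and noise level at most $\eta\Theta$ on $[0,t_1]$, then
\[
\sup_{t\le t_1}\Lambda(z(t))\le2\Theta,\qquad \Lambda(z(t_1))\le(1-\kappa)\Theta .
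\]

The next proposition is the heart of the paper. Put $\eps_*=\min_{j\notin\calf}\eps_j$, or $\eps_*=1$ if $\calf=\calj$. Put $\eps^*=\max_{j\in\calf}\eps_j$, or $\eps^*=0$ if $\calf=\emptyset$.

\begin{proposition}\label{prop:key}
There is $c_0\in(0,1)$ such that, if $\eps_*>0$ and $\eps^*\le c_0\eps_*$, then $\Lambda_\calf$ is contracting at rate $\eps_*$ along $\Delta$-trajectories. For $\calf=\emptyset$ this holds along all trajectories, and for all arrival rates with $\eps>0$.
\end{proposition}

\begin{proof}
Put $\gamma=\eta+c_0L$. We first choose $\kappa$ small, and then require $\gamma$ to be small compared with $\kappa$. The constant $L$ is chosen in Step 3 and does not depend on $\kappa,\gamma\le1$. Finally $\eta$ and $c_0$ are chosen to make $\gamma$ as small as required.

\medskip\noindent\emph{Step 1: a conserved workload.}
Let $\psi^0=\Psi(Nz(0)-(1+\kappa)\Theta w^0)$. By \eqref{eq:Psi},
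\begin{equation}\label{eq:start}
\psi^0\le\ell(z(0))-c_1\kappa\Theta e .
\end{equation}
Define
\[
a=(\psi^0)^+,\qquad f_j(t)=(\psi_j^0)^--Y_j(t)+\eps_jt\,\mathbf 1\{j\notin\calf\}.
\]
Think of $\Delta a$ as jobs set aside, and of $f_j$ as fictitious work that station $j$ performs when it idles. Since $\eps^*t_1\le c_0L\Theta$, equation \eqref{eq:work} gives, for $t\le t_1$,
\begin{equation}\label{eq:cons}
N\big(z(t)-\Delta a\big)+f(t)=(1+\kappa)\Theta w^0+g(t),\qquad |g(t)|\le C\gamma\Theta .
\end{equation}

Say that station $j$ has type I if $\psi_j^0\ge0$, and type II otherwise. By \eqref{eq:start}, type I stations belong to $\calf$. Type II stations have $a_j=0$. Call a time $t$ \emph{good} if $\ell_j(z(t))>a_j$ for all stations of type I and $f_j(t)>0$ for all stations of type II. Time zero is good. By right-continuity, a good time is followed by an interval of good times.

\medskip\noindent\emph{Step 2: all times are good.}
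Suppose that $0<t\le t_1$ and that all times in $[0,t)$ are good. Type I stations are nonempty on $[0,t)$, so they have $f_j=0$ on $[0,t]$. For $u<t$, the vectors $z(u)-\Delta a$ and $f(u)$ are therefore nonnegative. Hence the left side of \eqref{eq:cons} at time $u$ equals $X\beta(u)$ for some $X\in\calx$, where $\beta_j=q_j(z)-a_j+f_j$. For small $\gamma$, Lemma~\ref{lem:matrix}(b) yields
\begin{equation}\label{eq:core}
\beta_j(u)\ge c_1\Theta/2\qquad\text{for all }j\in\calj,\ u<t .
\end{equation}

At a type II station, the continuous function $f_j$ decreases only when the station is empty, and then $f_j=\beta_j$. Consequently $f_j(t)\ge\min\{f_j(0),c_1\Theta/2\}>0$, and
\begin{equation}\label{eq:resf}
f_j(t)\ge c_1\Theta/2\qquad\text{if station $j$ was empty at some time in }[0,t).
\end{equation}

Now let $j\in\calf$, and let $k\in\calc(j)$ have $\Delta_k>0$. Define the \emph{reserve}
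\[
\tilde b_k=z_k/\Delta_k-a_j+f_j .
\]
Call a time \emph{active} for $k$ if \eqref{eq:policy} holds at that time. Times when station $j$ is empty are active. At an active time $\tilde b_k\ge\beta_j$. On an interval free of active times, both $B_k$ and $Y_j$ are constant. By \eqref{eq:dyn}, $\tilde b_k$ can then decrease only through the noise, and so by at most $C\gamma\Theta$.

If there are active times in $[0,t)$, take a sequence of them tending to their supremum, and use \eqref{eq:core} and the continuity of $B_k$ and $Y_j$. If there are none, use \eqref{eq:start}. We obtain
\begin{equation}\label{eq:resb}
\tilde b_k(t)\ge
\begin{cases}
c_1\Theta/2-C\gamma\Theta&\text{if some time in $[0,t)$ is active for }k,\\
c_1\kappa\Theta-C\gamma\Theta&\text{otherwise.}
\end{cases}
\end{equation}
Both bounds are positive when $\gamma$ is small compared with $\kappa$. At a type I station $\ell_j-a_j=\min_k\tilde b_k$, so $t$ is good. It follows that all times in $[0,t_1]$ are good, and that \eqref{eq:resf} and \eqref{eq:resb} hold throughout.

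\medskip\noindent\emph{Step 3: all reserves are large at time $t_1$.}
Both terms on the left of \eqref{eq:cons} are nonnegative. Hence $|z(t)-\Delta a|+|f(t)|\le C\Theta$ on $[0,t_1]$, and in particular $|z(t_1)-z(0)|\le C\Theta$. Solving \eqref{eq:dyn} for $B$, and using the definition of $f$, we get
\[
B_k(t_1)\ge\lambda_km_kt_1-C\Theta,\qquad Y_j(t_1)\ge\eps_jt_1-C\Theta\quad(j\notin\calf).
\]
We have $t_1\ge L\Theta$, and $\eps_jt_1\ge L\Theta$ for $j\notin\calf$. So both bounds are positive if $L$ is large. Every class at a station in $\calf$ thus has an active time before $t_1$, and every station outside $\calf$ is empty at some time before $t_1$. When $\calf=\emptyset$, only the second bound is needed.

Put $b(t)=\ell(z(t))-a+f(t)$. Then $b_j=\min_k\tilde b_k$ for $j\in\calf$, and $b_j=f_j$ otherwise. By \eqref{eq:resf} and \eqref{eq:resb},
\[
b(t)\ge0\quad(t\le t_1),\qquad b(t_1)\ge(c_1/2-C\gamma)\Theta e .
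\]

\medskip\noindent\emph{Step 4: conclusion.}
We have $a\ge0$, $f(t)\ge0$ and $a_jf_j(t)=0$ for all $j$. So $H(a-f(t))=N\Delta a-f(t)$, and \eqref{eq:cons} becomes
\[
\Psi\big(Nz(t)-(1+\kappa)\Theta w^0-g(t)\big)=a-f(t)=\ell(z(t))-b(t).
\]
By \eqref{eq:Psi},
\begin{align*}
\Psi\big(Nz(t)-2\Theta w^0\big)&\le\ell(z(t))+\big(C\gamma-c_1(1-\kappa)\big)\Theta e,\\
\Psi\big(Nz(t_1)-(1-\kappa)\Theta w^0\big)&\le\ell(z(t_1))+\big(C\gamma+C\kappa-c_1/2\big)\Theta e .
\end{align*}
Both brackets are negative for small $\kappa$ and $\gamma$. This proves the two required inequalities.
\end{proof}

\subsection{From Contraction to Steady-state Bounds}

The next lemma collects standard estimates on the noise. It is proved in Appendix~\ref{app:noise}. Given a scale $\bar\eps=\bar\eps^{(r)}\to0$, we write $\hat x(t)=\bar\eps\,x(t/\bar\eps^2)$ for any process $x$.

\begin{lemma}\label{lem:noise}
Under Assumption~\ref{as:mom}, the following hold in steady state.
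\begin{enumerate}[(a)]
\item For $1\le y\le t$, $\ \Prob(\sup_{u\le t}|\xi(u)|>y)\le C\big(ty^{-p-1}+e^{-cy^2/t}\big)$.
\item $\E Y_j(t)=\eps_jt$.
\item The processes $\hat\xi$ are tight, with continuous limit points. Suppose also that $\hat Z(t)-\hat Z(0)$ is tight for each $t$. Then $\hat\xi$ converges to a driftless Brownian motion with covariance $\Gamma$, asymptotically independent of $Z(0)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:use}
Let $\Lambda$ be contracting at rate $\eps_*$ along a class of trajectories that is closed under time shifts.
\begin{enumerate}[(a)]
\item Along a fluid solution in this class, $\Lambda(z(t))=0$ for $t\ge C\Lambda(z(0))/\eps_*$.
\item If the steady-state sample paths belong to this class, and Assumption~\ref{as:mom} holds, then $\Prob(\eps_*\Lambda(Z)>x)\le Cx^{-p}$ for all $x>0$.
\item In the setting of (b), if $\bar\eps/\eps_*\to0$, then $\sup_{t\le t_0/\bar\eps^2}\bar\eps\,\Lambda(Z(t))\to0$ in probability for each $t_0$.
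\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\Theta>\Lambda(z(0))$, and apply the contraction on consecutive windows with $\Theta_n=(1-\kappa)^n\Theta$. The windows have total length at most $L\Theta/(\kappa\eps_*)$. Once $\Lambda\le\Theta_n$, repeated use of the contraction with this same value keeps $\Lambda\le2\Theta_n$ forever. Let $n\to\infty$, and then let $\Theta\downarrow\Lambda(z(0))$.

(b) Suppose that $\eps_*\Theta$ exceeds a large constant. By stationarity and Lemma~\ref{lem:noise}(a),
\begin{align*}
\Prob\big(\Lambda(Z)>(1-\kappa)\Theta\big)
&\le\Prob\big(\Lambda(Z)>\Theta\big)+C\big(\eps_*^{-1}\Theta^{-p}+e^{-c\eps_*\Theta}\big)\\
&\le\Prob\big(\Lambda(Z)>\Theta\big)+C(\eps_*\Theta)^{-p}.
\end{align*}
The last step uses $p>1$ and $\eps_*\le1$. Sum this inequality over $\Theta=(1-\kappa)^{-n}x/\eps_*$, $n\ge1$. This proves the claim for large $x$, and for bounded $x$ it is trivial.

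(c) Fix $\delta>0$ and put $\Theta=\delta/\bar\eps$. By (b), $\Lambda(Z(0))\le\Theta$ with probability tending to one. The window length $L\Theta/\eps_*$ is $o(\bar\eps^{-2})$. By Lemma~\ref{lem:noise}(c), with probability tending to one, $\xi$ oscillates by at most $\eta\Theta$ on every such window inside $[0,(t_0+1)/\bar\eps^2]$. On these events $\Lambda(Z(t))\le2\Theta$ for all $t\le t_0/\bar\eps^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gs}(a) and Theorem~\ref{thm:ssc}}

Theorem~\ref{thm:gs}(a) follows from Proposition~\ref{prop:key} with $\calf=\emptyset$, Lemma~\ref{lem:use}(a) and \eqref{eq:equiv}.

Each principal minor of $N\Delta$ is the determinant of a matrix in $\calx$, obtained by replacing the other columns with unit vectors. This proves Theorem~\ref{thm:ssc}(a).

For part (b), apply Proposition~\ref{prop:key} to the critical network with $\calf=\calj$. By Lemma~\ref{lem:use}(a) and \eqref{eq:equiv}, $z=\Delta q(z)$ from the stated time on. After that time, $q=q(z(t))$ satisfies $N\Delta\dot q=\dot Y$ and $\dot q_j\dot Y_j=0$ almost everywhere. For a $\mathcal P$-matrix, $\dot q_j(N\Delta\dot q)_j=0$ for all $j$ forces $\dot q=0$.

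For part (c), the condition $\eps^*\le c_0\eps_*$ holds with $\calf=\calj$ when $r$ is small. Lemma~\ref{lem:use}(b) then gives the first bound in \eqref{eq:tails}.

For the second bound, fix $j$. At least one of the $J$ intervals $(c_0^{n+1}\eps_j,c_0^n\eps_j]$, $n=1,\dots,J$, contains no $\eps_i$. For such an $n$ let $\calf=\{i:\eps_i\le c_0^{n+1}\eps_j\}$. Then $j\notin\calf$, $\eps^*\le c_0\eps_*$ and $\eps_*\ge c_0^J\eps_j$. Since $q_j(Z)\le|d_\calf(Z)|$, Lemma~\ref{lem:use}(b) gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:pf}}

Write $\ell_j$ for the function defined above with $\calf=\calj$. By \eqref{eq:tails}, the vectors $(\eps_j\ell_j(Z))_{j\in\calj}$ are tight. The same bounds show that it suffices to identify their limit points, and that moments of order less than $p$ then converge. Let $(E_1,\dots,E_J)$ be a limit point, and pass to the corresponding subsequence.

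Fix $j$ and $t_0$. Take $\calf=\{j,\dots,J\}$ and $\bar\eps=\eps_j$. Then $\eps^*/\eps_*=\bar\eps/\eps_*\to0$. Proposition~\ref{prop:key} and Lemma~\ref{lem:use}(c) show that $\bar\eps\,d_\calf(Z(t/\bar\eps^2))=o(1)$. Here and below, $o(1)$ denotes a term that tends to zero in probability, uniformly on $[0,t_0]$.

For $i>j$, Lemma~\ref{lem:noise}(b) gives $\E\hat Y_i(t_0)=t_0\eps_i/\eps_j\to0$. Put $\hat\ell_i(t)=\bar\eps\,\ell_i(Z(t/\bar\eps^2))$. The rows of \eqref{eq:work} indexed by $\calf$ now read
\begin{equation}\label{eq:block}
(N\Delta)_{\calf\calf}\big(\hat\ell_\calf(t)-\hat\ell_\calf(0)\big)
=(N\hat\xi(t))_\calf+\big(\hat Y_j(t)-t\big)e_j+o(1).
\end{equation}
The right side is tight, because $\E\hat Y_j(t_0)=t_0$. The matrix on the left has a uniformly bounded inverse. So the increments of $\hat\ell_\calf$, and hence those of $\hat Z$, are tight.

This has two consequences. First, for $i>j$, the variable $\eps_i\ell_i=(\eps_i/\eps_j)\hat\ell_i$ changes by only $o(1)$ on this time scale. Second, by Lemma~\ref{lem:noise}(c), $\hat\xi$ converges to a Brownian motion $\xi^*$ with covariance $\Gamma$ that is independent of $(E_1,\dots,E_J)$.

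Solving \eqref{eq:block} for the $j$th coordinate gives
\[
\hat\ell_j(t)=\hat\ell_j(0)+(v^j)^\top N\hat\xi(t)-v^j_jt+v^j_j\hat Y_j(t)+o(1).
\]
Here $\hat\ell_j\ge0$, and $\hat Y_j$ increases only when $\hat\ell_j=0$. The one-dimensional reflection map is continuous. So $\hat\ell_j$ converges to the reflected Brownian motion $U$ that starts from $E_j$ and is driven by $(v^j)^\top N\xi^*(t)-v^j_jt$. By stationarity,
\[
(E_j,E_{j+1},\dots,E_J)\overset{d}{=}(U(t_0),E_{j+1},\dots,E_J)\qquad\text{for every }t_0 .
\]
From any starting point, the law of $U(t_0)$ tends to the exponential law with mean $d_j$ as $t_0\to\infty$. Therefore $E_j$ has this law and is independent of $(E_{j+1},\dots,E_J)$. Since $j$ was arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

Put $\omega_j(z)=(Nz)_j/w_j^0$ and $D(z)=\max_j\big(\omega_j(z)-\omega_J(z)\big)\ge0$. Put $\eps_*=\min_{j<J}\eps_j$, or $\eps_*=1$ if $J=1$. If station $j$ is empty, Lemma~\ref{lem:matrix}(a) gives $(Nz)_j\le(ANz)_j$, and so $\omega_j\le\theta(\omega_J+D)$. Thus
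\begin{equation}\label{eq:empty}
\omega_j-\omega_J\le\theta D\ \text{ if }q_j(z)=0,\qquad
\omega_J\le\frac{\theta}{1-\theta}D\ \text{ if }q_J(z)=0 .
\end{equation}

We claim that $D$ is contracting at rate $\eps_*$ along all trajectories. Take a trajectory with noise level at most $\delta$ on $[0,t_1]$, and let $j<J$. Since $\eps_J/\eps_*\to0$, equation \eqref{eq:work} shows the following. Over an interval of length $u$ on which station $j$ is nonempty, $\omega_j-\omega_J$ increases by at most $C\delta-c\eps_*u$.

Put $h(t)=(D(z(0))-c\eps_*t)^+$ and $G=\sup_{t\le t_1}(D(z(t))-h(t))^+$. Given $t$, go back to the times, if any, at which station $j$ was last empty before $t$, and apply \eqref{eq:empty} there. Since $h(u)-c\eps_*(t-u)\le h(t)$ for $u\le t$, we obtain
\[
\omega_j(z(t))-\omega_J(z(t))\le h(t)+\theta G+C\delta .
\]
Hence $G\le C\delta/(1-\theta)$, which proves the claim.

Now take $\bar\eps=\eps_J$ and $W=(NZ)_J$. Proposition~\ref{prop:key} with $\calf=\emptyset$ and Lemma~\ref{lem:use}(b) give $\Prob(\eps_J|Z|>x)\le Cx^{-p}$. So $\hat W(0)$ is uniformly integrable, and Lemma~\ref{lem:noise}(c) applies. By \eqref{eq:work},
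\[
\hat W(t)=x(t)+\hat Y_J(t)\ge0,\qquad x(t)=\hat W(0)+(N\hat\xi(t))_J-t .
\]
By \eqref{eq:empty} and Lemma~\ref{lem:use}(c), $\hat Y_J$ increases on $[0,t_0]$ only when $\hat W\le\delta_r$, where $\delta_r\to0$ in probability. It follows that
\[
\sup_{u\le t}x(u)^-\le\hat Y_J(t)\le\sup_{u\le t}x(u)^-+\delta_r .
\]
So every limit point of $\hat W$ is a stationary reflected Brownian motion with drift $-1$ and variance $(N\Gamma N^\top)_{JJ}$. Its marginal law is exponential with the stated mean. \qed

\subsection{Proof of Theorem~\ref{thm:gs}(b)}\label{sec:unstable}

Now assume $\tau>1$. For $S\subseteq\calj$ let $\R^S=\{w\in\R^J:w_i=0\text{ for }i\notin S\}$.

\begin{lemma}\label{lem:lifts}
Under the hypotheses of Theorem~\ref{thm:gs}(b), there are a nonempty set $S$, a point $w^*\in\R^S$ that is positive on $S$, and a neighborhood $O$ of $w^*$ in $\R^S$ with the following property. For all small $r$ and all $j\in S$ there is a linear map $\zeta_j:\R^S\to\R^K$, bounded uniformly in $r$, such that
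\[
\zeta_j(w)\ge0,\qquad q_j(\zeta_j(w))=0,\qquad N^{(r)}\zeta_j(w)=w\qquad\text{for all }w\in O .
\]
\end{lemma}

\begin{proof}
Suppose first that each station $i$ has an exit class $o(i)$. Choose $w^*\ge0$, $w^*\neq0$, with $F(w^*)\ge\tau w^*$, and let $S$ be its support. For $j\in S$ let $z^j$ attain $F_j(w^*)$. Set
\[
\zeta_j(w)=y\,z^j+\sum_{i\in S\setminus\{j\}}\frac{w_i-y\,(N^{(r)}z^j)_i}{m^{(r)}_{o(i)}}\,e_{o(i)},
\qquad y=\frac{w_j}{(N^{(r)}z^j)_j}.
\]
For $i\notin S$ we have $(Nz^j)_i=0$. The same holds for $N^{(r)}$, which has the same zero pattern as $N$. Hence $N^{(r)}\zeta_j(w)=w$. At $w=w^*$ in the critical network, $y\le1/\tau$, so each numerator in the sum is at least $(1-1/\tau)w_i^*>0$. The numerators stay positive for nearby $w$ and small $r$.

Suppose next that $J=2$. Let $\chi(k)=N_{1k}/|N_k|$, and let $a_i$ and $b_i$ be the least and greatest values of $\chi$ on $\calc(i)$. By \eqref{eq:two}, $\tau>1$ means that $a_1<b_2$. In particular $b_2>0$ and $a_1<1$.

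If $b_2\ge b_1$, then $b_2$ would be the largest value of $\chi$ over all classes. By \eqref{eq:column}, every class at station 2 would then have $\chi<b_2$, which is absurd. So $b_2<b_1$, and symmetrically $a_2<a_1$. Choose $w^*>0$ with $w_1^*/|w^*|\in(a_1,b_2)$. For each station, $w^*$ lies in the interior of the cone spanned by the two extreme columns of that station. Let $\zeta_1(w)$ express $w$ through the two extreme classes of station 2, and let $\zeta_2(w)$ do so through those of station 1.
\end{proof}

Write $S=\{j_1,\dots,j_n\}$ and $j_0=j_n$. Fix a small $\kappa>0$ and a large $L$. Divide $[0,2nL]$ into $2n$ stages of length $L$. Define a path $w(t)\in\R^S$ with $w(0)=w^*$ as follows. Each coordinate $i\in S$ decreases at rate $\eps_i$. In addition, during stage $2u$, coordinate $j_u$ increases at the constant rate $(\kappa w^*_{j_u}+2nL\eps_{j_u})/L$. Then $w(2nL)=(1+\kappa)w^*$. The path stays in $O$ if $\kappa$ is small and then $r$ is small, depending on $L$.

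During stage $2u$ put $z(t)=\zeta_{j_u}(w(t))$. During stage $2u-1$ interpolate linearly in time from $\zeta_{j_{u-1}}(w(t))$ to $\zeta_{j_u}(w(t))$. Then
\[
z\ge0,\qquad Nz=w,\qquad z(2nL)=(1+\kappa)z(0),\qquad |\dot z|\le C(1/L+|\eps|).
\]
Define
\[
B(t)=M\big(\lambda t-(I-P^\top)^{-1}(z(t)-z(0))\big).
\]
Equation \eqref{eq:dyn} holds with $\xi=0$. Since $\lambda>0$, the function $B$ is nondecreasing for large $L$ and small $r$. By \eqref{eq:work}, $\dot Y=\eps+\dot w$. A station $i\notin S$ idles at rate $\eps_i$, and it is empty because its workload is zero. Station $j_u$ idles only during stage $2u$, when it is empty. So $z$ is a fluid solution on $[0,2nL]$.

Fluid solutions are invariant under a common scaling of space and time. We may therefore repeat the cycle at scales $(1+\kappa),(1+\kappa)^2,\dots$, which gives a fluid solution with $|z(t)|\to\infty$. \qed

\section{Conclusion}

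A single index decides whether a heavily loaded multiclass network is stable under all non-idling policies. When it is less than one, it also yields state space collapse, uniform moment bounds and the multi-scale product form for every priority or queue-ratio policy. The high-priority moment bound of Dai and Huo does not follow from stability under the given policy. In the sense of Corollary~\ref{cor:gs}, it does follow from global stability.

We have not decided the borderline case $\tau=1$. For three or more stations, our necessary condition uses an exit class at every station, and we do not know the exact criterion without one. Finally, $\tau<1$ concerns all policies at once. A particular policy may behave well even when $\tau>1$, and such cases still require an individual analysis.

\appendix
\section{Postponed Proof of Lemma~\ref{lem:noise}}\label{app:noise}

Let $S_k(u)$ be the number of class $k$ completions produced by $u$ units of service time. The noise $\xi(t)$ is a bounded linear combination of three kinds of terms: the centered arrival processes at time $t$; the differences $S_k(B_k(t))-B_k(t)/m_k$; and the centered routing sums evaluated at $S_k(B_k(t))$.

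Let $U_k(t)$ be the time spent during $[0,t]$ on the class $k$ service time that was current at time zero. Let $S_k^0$ be the renewal process of the later service times. Then
\[
\sup_{u\le t}\big|S_k(B_k(u))-B_k(u)/m_k\big|\le1+U_k(t)/m_k+\sup_{u\le t}|S_k^0(u)-u/m_k| .
\]

To bound $U_k(t)$, consider the service time that class $k$ receives while its residual service time exceeds $y/2$. At most $S_k^0(t)+1$ new services start by time $t$. So, by the strong law of large numbers, the long-run rate of this quantity is at most $m_k^{-1}\E(m_kT_{s,k}-y/2)^+\le Cy^{-p}$. The rate is bounded by one, so stationarity and Fatou's lemma bound the mean over $[0,t]$ by $Cty^{-p}$. If $U_k(t)>y$, the quantity is at least $y/2$. Markov's inequality gives
\begin{equation}\label{eq:resid}
\Prob(U_k(t)>y)\le Cty^{-p-1}.
\end{equation}
The same argument applies to the residual inter-arrival times.

\medskip\noindent(a) We use the maximal form of the Fuk--Nagaev inequality~\cite{FN}. If $\Sigma_i$ are the partial sums of centered i.i.d.\ variables with a finite moment of order $p+1>2$, then
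\[
\Prob\Big(\max_{i\le n}|\Sigma_i|>y\Big)\le C\big(ny^{-p-1}+e^{-cy^2/n}\big).
\]
Apply it with $n=\lceil Ct\rceil$ to the inter-arrival times, service times and routing vectors drawn after time zero. Suppose that all these maxima are at most $cy$, where $y\le t$. Then fewer than $n$ events of each kind occur by time $t$, and the renewal processes differ from their linear trends by at most $cy+1$. Together with \eqref{eq:resid}, this proves (a) for large $y$. For bounded $y$ the estimate is trivial, since $t\ge y$.

\medskip\noindent(b) As $t\to\infty$, we have $\xi(t)/t\to0$ in probability by (a), and $Z(t)/t\to0$ in probability by stationarity. By \eqref{eq:work}, the bounded variables $Y_j(t)/t$ converge in probability to $\eps_j$. Stationarity makes $\E Y_j(t)$ linear in $t$, so it equals $\eps_jt$.

\medskip\noindent(c) By \eqref{eq:resid}, $\Prob(\bar\eps\,U_k(t/\bar\eps^2)>\delta)=O(\bar\eps^{\,p-1})\to0$. So the residual times at time zero are negligible. The primitives drawn after time zero are independent of $Z(0)$ and satisfy a joint functional central limit theorem. The time changes $\bar\eps^2B_k(\cdot/\bar\eps^2)$ are $1$-Lipschitz. Hence $\hat\xi$ is tight, with continuous limit points.

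If $\hat Z(t)-\hat Z(0)$ is tight, \eqref{eq:dyn} shows that $\bar\eps^2B_k(t/\bar\eps^2)\to\lambda_km_kt$ in probability. By monotonicity the convergence is locally uniform. The random time change theorem then identifies the limit as a Brownian motion with covariance $\Gamma$, asymptotically independent of $Z(0)$. \qed

\begin{thebibliography}{99}\small
\bibitem{BP} A. Berman and R. J. Plemmons. \emph{Nonnegative Matrices in the Mathematical Sciences}. SIAM, 1994.
\bibitem{BGT} D. Bertsimas, D. Gamarnik and J. N. Tsitsiklis. Stability conditions for multiclass fluid queueing networks. \emph{IEEE Trans. Automat. Control} 41, 1996.
\bibitem{Bra98} M. Bramson. State space collapse with application to heavy traffic limits for multiclass queueing networks. \emph{Queueing Systems} 30, 1998.
\bibitem{BD} M. Bramson and J. G. Dai. Heavy traffic limits for some queueing networks. \emph{Ann. Appl. Probab.} 11, 2001.
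\bibitem{BDM} A. Braverman, J. G. Dai and M. Miyazawa. The BAR approach for multiclass queueing networks with SBP service policies. arXiv:2302.05791.
\bibitem{CDZ} C. Cao, J. G. Dai and X. Zhang. State space collapse for multi-class queueing networks under SBP service policies. \emph{Queueing Systems} 102, 2022.
\bibitem{CY} H. Chen and H. Q. Ye. Existence condition for the diffusion approximations of multiclass priority queueing networks. \emph{Queueing Systems} 38, 2001.
\bibitem{CZ} H. Chen and H. Zhang. A sufficient condition and a necessary condition for the diffusion approximations of multiclass queueing networks under priority service disciplines. \emph{Queueing Systems} 34, 2000.
\bibitem{CDG} Z.-Q. Chen, J. G. Dai and J. Guang. Functional limits of generalized Jackson networks in multi-scale heavy traffic. arXiv:2508.17015.
\bibitem{Dai95} J. G. Dai. On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. \emph{Ann. Appl. Probab.} 5, 1995.
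\bibitem{DGX} J. G. Dai, P. Glynn and Y. Xu. Asymptotic product-form steady-state for generalized Jackson networks in multi-scale heavy traffic. arXiv:2304.01499.
\bibitem{DHV} J. G. Dai, J. J. Hasenbein and J. H. Vande Vate. Stability of a three-station fluid network. \emph{Queueing Systems} 33, 1999.
\bibitem{DH} J. G. Dai and D. Huo. Asymptotic product-form steady-state for multiclass queueing networks with SBP service policies in multi-scale heavy traffic. arXiv:2403.04090.
\bibitem{DVV} J. G. Dai and J. H. Vande Vate. The stability of two-station multitype fluid networks. \emph{Oper. Res.} 48, 2000.
\bibitem{DW} J. G. Dai and G. Weiss. Stability and instability of fluid models for reentrant lines. \emph{Math. Oper. Res.} 21, 1996.
\bibitem{DM} D. Down and S. P. Meyn. Piecewise linear test functions for stability and instability of queueing networks. \emph{Queueing Systems} 27, 1997.
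\bibitem{FN} D. Kh. Fuk and S. V. Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.} 16, 1971.
\bibitem{GCDG} J. Guang, X. Chen, J. G. Dai and P. W. Glynn. Asymptotic product-form steady-state distribution for semimartingale reflecting Brownian motion in multi-scaling regime. arXiv:2503.19710.
\bibitem{Gur} I. Gurvich. Validity of heavy-traffic steady-state approximations in multiclass queueing networks: the case of queue-ratio disciplines. \emph{Math. Oper. Res.} 39, 2014.
\bibitem{LK} S. H. Lu and P. R. Kumar. Distributed scheduling based on due dates and buffer priorities. \emph{IEEE Trans. Automat. Control} 36, 1991.
\bibitem{Man} O. L. Mangasarian. Linear complementarity problems solvable by a single linear program. \emph{Math. Programming} 10, 1976.
\bibitem{PC} J.-S. Pang and R. Chandrasekaran. Linear complementarity problems solvable by a polynomially bounded pivoting algorithm. \emph{Math. Programming Study} 25, 1985.
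\bibitem{RS} A. N. Rybko and A. L. Stolyar. Ergodicity of stochastic processes describing the operation of open queueing networks. \emph{Problems Inform. Transmission} 28, 1992.
\bibitem{Wil98} R. J. Williams. Diffusion approximations for open multiclass queueing networks: sufficient conditions involving state space collapse. \emph{Queueing Systems} 30, 1998.
\bibitem{ZGH} F. Zhao, I. Gurvich and J. Hasenbein. A hierarchical approach to robust stability of multiclass queueing networks. arXiv:2303.17746.
\end{thebibliography}
\end{document}
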